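# Quasi-normal mode expansions for plasmonic particles in the time domain, without convexity or frequency cut-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a pulse scattered by a small Drude particle in ℝ³, for the scalar model and for Maxwell's equations. For a particle of any measurable shape and diameter δ, the full scattered field equals its plasmonic part up to an explicit error of order $\delta^{2(t-t_+)/\delta}$, where $t_+$ is the time at which the pulse has passed. For every smooth shape and all small δ outside a set of Hausdorff dimension zero, the exact quasi-normal modes are complete: finite sums of them approximate the plasmonic part uniformly in time. For positively curved particles there are no exceptional sizes, and the residue series is Abel summable.

## 1. Introduction

### 1.1 Previous results

Baldassari, Millien and Vanel [1, Theorem 5.1] consider a smooth, strictly convex Drude particle of size δ. Convexity enters through the ellipticity of the Neumann–Poincaré (NP) operator, that is, through positive Gaussian curvature. Their theorem concerns the part of the scattered field with frequencies $|\omega|\le\omega_{\max}$. Once the pulse has passed, this part is written as a finite sum of approximate modes with remainder $O(\delta^4\omega_{\max}^{-N}/t)$.

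The derivation takes the data to be a finite combination of NP eigenfunctions and drops higher-order terms in ωδ. The remainder does not account for these two steps. Ammari, Millien and Vanel [2] treat Maxwell's equations, again for strictly convex particles and low frequencies. To my knowledge these are the best time-domain modal results for general three-dimensional plasmonic particles.

These papers leave two questions open.

1. Numerically, there seem to be no resonances beyond the plasmonic range, but no proof is given [1, Remark 5.3].
2. The density of the span of the modes has not been shown [2, §1.1].

Completeness has been studied for slabs and spheres by explicit formulas [3, 4]. It has also been proved for eigenvalue branches accumulating at poles of rational operator functions [5]. I know of no such result for a general surface at the surface-plasmon accumulation point, where the permittivity equals −1.

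### 1.2 The model

We use units in which the speed of light and the plasma frequency equal 1, and the Laplace variable $s=-i\omega$. The particle Ω is a bounded measurable set of diameter δ, surrounded by vacuum. With collision frequency γ>0,
$$\varepsilon=1+\frac{1_\Omega}{q},\qquad q=q(s)=s^2+\gamma s .$$
Away from the sources, the field solves
$$\mathcal D(\varepsilon^{-1}\mathcal D^*\hat u)+s^2\hat u=0 .$$
The choice $\mathcal D=\operatorname{div}$, $\mathcal D^*=-\nabla$ gives the scalar model of [1]. The choice $\mathcal D=\mathcal D^*=\operatorname{curl}$ gives Maxwell's equations for the magnetic field. We treat both at once.

We assume that $g=\mathcal D^*u^{\rm in}|_\Omega$ is a smooth function of $t$ with values in $L^2(\Omega)^3$, supported in $[0,t_1]$. This includes the point sources of [1]. Write $\|g\|_1=\int\|g(t)\|\,dt$.

Let $v=u-u^{\rm in}$ be the scattered field, and put $\hat p=(1-\varepsilon^{-1})\mathcal D^*\hat u$. Then $(p,v)$ is the causal, exponentially bounded solution of
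$$(\partial_t^2-\Delta)v=\mathcal Dp\ \text{ in }\mathbb R^3,\qquad(\partial_t^2+\gamma\partial_t+1)p=\mathcal D^*v+g\ \text{ in }\Omega ,\tag{1}$$
where $p$ is extended by zero. With $G_s=e^{-s|x|}/(4\pi|x|)$, the Laplace transform gives
$$\hat p=T(s)^{-1}\hat g,\qquad \hat v(s,x)=O_x(s)\hat p,$$
where
$$T(s)=q+A(s),\qquad A(s)p=p-\mathcal D^*(G_s*\mathcal Dp)|_\Omega,\qquad O_x(s)p=(G_s*\mathcal Dp)(x).$$
The function $T$ is entire, with values in the bounded operators on $L^2(\Omega)^3$.

Put $\mathcal M(s)p=(e^{st}p,\ e^{st}O_x(s)p)$. A *resonance* is a pole $s_j$ of $T^{-1}$. A *mode* is a pair
$$(p_j,v_j)=\operatorname{Res}_{s=s_j}\mathcal M(s)T(s)^{-1}h(s),$$
with $h$ holomorphic near $s_j$. Modes solve (1) exactly, with $g=0$. At a simple pole, $v_j=e^{s_jt}e_j(x)$, where $e_j$ is an outgoing quasi-normal mode.

For $x\notin\overline\Omega$, let $d(x)$ and $d_+(x)$ be the smallest and largest distances from $x$ to $\overline\Omega$. Set
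$$t_+=t_1+d_+(x),\qquad m(x)=|\Omega|^{1/2}\big(d(x)^{-1}+d(x)^{-2}\big),$$
$$\rho=\gamma+\sqrt{\gamma^2+2},\qquad \sigma=\frac2\delta\log\frac1\delta .$$
The *plasmonic part* of the solution is
$$(\mathcal P,\mathcal V)=\frac1{2\pi i}\oint_{|s|=\rho}\mathcal M(s)T(s)^{-1}\hat g(s)\,ds.\tag{2}$$

### 1.3 New results

**Theorem 1 (any shape, all frequencies).** Suppose σ>ρ. This holds, for example, if γ≤1 and δ≤1/2.

(a) If $|s|\ge\rho$ and $\operatorname{Re}s\ge-\sigma$, then $T(s)$ is invertible and $\|T(s)^{-1}\|\le4|s|^{-2}$.

(b) We have $v(t,x)=0$ for $t\le d(x)$. For $t\ge t_+$ and every integer $n\ge1$,
$$|v(t,x)-\mathcal V(t,x)|\le\frac{m(x)\|\partial_t^ng\|_1}{2\pi\sigma^n}\,\delta^{2(t-t_+)/\delta}.$$

(c) The depth σ in (a) is asymptotically optimal. In the scalar model, a ball has a real resonance $s=-(1+o(1))\sigma$ as δ→0.

Theorem 1 answers the first question above: further resonances can exist, but only at depth greater than σ. The next theorem addresses the second question. Define
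$$\|(p,v)\|_\beta=\sup_{t\ge0}e^{\beta t}\|p(t)\|+\sup_{x\notin\overline\Omega,\ t\ge d_+(x)}e^{\beta(t-d_+(x))}\frac{|v(t,x)|}{m(x)} .$$

**Theorem 2 (completeness).** Let $0<\gamma<\sqrt2$. Let $\Omega=\delta B$, where $B$ is any bounded open set of diameter 1 with $C^\infty$ boundary. There are $\delta_0>0$ and a set $\mathcal N\subset(0,\delta_0)$ of Hausdorff dimension zero, both independent of the pulse, with the following properties.

(a) Let $\delta\in(0,\delta_0)\setminus\mathcal N$. For every pulse $g$, every $0\le\beta<\gamma/2$ and every η>0, there are finitely many modes such that
$$\Big\|(\mathcal P,\mathcal V)-\sum_j(p_j,v_j)\Big\|_\beta\le\eta .$$

(b) If ∂B has positive Gaussian curvature, one can take $\mathcal N=\emptyset$. Moreover, for $t\ge d_+(x)$,
$$\mathcal V(t,x)=\lim_{\tau\downarrow0}\ \sum_{|s_j|<\rho}\operatorname{Res}_{s=s_j}\Big[\Theta_\tau(s)e^{st}\hat v(s,x)\Big],$$
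where
$$\Theta_\tau(s)=\exp\big(-\tau(q+\tfrac12)^{-4}-\tau(s+\gamma)^{-4}\big).$$
For each τ the series converges when summed in finite groups that do not depend on τ, g, x or t.

Fix a smooth incident pulse and an observation point $x\ne0$. Then $m(x)\|\partial_t^ng\|_1=O(\delta^3)$. The two theorems therefore give, for every $N$,
$$v(t,x)=\sum_{\text{finite}}v_j(t,x)+O\big(\delta^Ne^{-\beta(t-t_+)}\big),\qquad t\ge t_+,\quad\delta\notin\mathcal N .$$
The number of terms may depend on δ, N and the pulse.

Compared with [1, 2], this formula describes the full field and uses exact modes. It needs no convexity and no finite-mode assumption on the data, and its error includes every approximation made. For the positively curved particles of [1, 2] it holds for every small δ. I do not prove a rate in the number of modes, and I do not know whether 𝒩 is always empty.

The explicit quasi-static formula also has a rigorous error bound, for every shape and every small size.

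**Proposition 3.** Let $\Omega=\delta B$, with $B$ measurable and of diameter 1. Let $p_0$ be the causal solution of $p_0''+\gamma p_0'+A(0)p_0=g$, and let $v_0$ be the causal solution of $(\partial_t^2-\Delta)v_0=\mathcal Dp_0$. There are $C$ and β≥0, depending only on $B$ and γ, such that for small δ and all $t$,
$$|v-v_0|\le C\delta^2m(x)\big(\|g\|_1+\|\partial_tg\|_1\big)e^{-\beta(t-t_+)} .$$
If ∂B is smooth, one can take β>0.

For a fixed smooth pulse this error is $O(\delta^5)$. For smooth ∂B, diagonalising $A(0)$ as in (F1) below expresses $v_0$ through NP eigenfunctions.

### 1.4 Method and quoted facts

Theorem 1 is a contour shift in the tradition of Lax–Phillips and Vainberg. Theorem 2 uses Keldysh's duality argument and Lidskii's summation method [12, 16].

For a non-convex surface the NP operator need not be elliptic, so the usual Keldysh resolvent estimate is unavailable. We replace it by two estimates. Absorption gives a bound in one half-plane. In the other half-plane we obtain a subexponential bound by complexifying the size δ and averaging over it. This use of an auxiliary complex parameter is inspired by Frostman's theorem on inner functions and by Christiansen [17].

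Let $\Gamma=\partial B$ be smooth and $\mathcal H=L^2(B)^3$. Write $\mathcal K^*$ for the NP operator and $\mu_j(\cdot)$ for singular values. We use the following facts.

**(F1)** [6, 7; see also 2, §3.2]. There is an orthogonal decomposition $\mathcal H=V_0\oplus V_1\oplus W$ that reduces $A_0=A(0)$. Here $A_0=0$ on $V_0$, $\mathcal Dp=0$ in ℝ³ for $p\in V_1$, and $W$ consists of the gradients of harmonic $H^1$ functions. The normal trace $\mathrm n$ maps $W$ isomorphically onto a closed subspace of $H^{-1/2}(\Gamma)$, and
$$\mathrm n(A_0-\tfrac12)=\pm\mathcal K^*\mathrm n\quad\text{on }W .$$
The sign is + for div and − for curl.

**(F2)** [8, 9]. The operator $\mathcal K^*$ is self-adjoint for an equivalent inner product on $H^{-1/2}(\Gamma)$. It is a classical pseudodifferential operator of order −1. Its principal symbol $\mathsf k$ is a nonzero constant times $\mathrm{II}_x(\xi^\perp,\xi^\perp)|\xi|^{-3}$, where II is the second fundamental form.

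**(F3)** [10, 11]. Regard the following operators as maps $H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$. A classical pseudodifferential operator of order 0 with principal symbol $a$ satisfies $\limsup j^{1/2}\mu_j\le C\|a\|_{L^2(S^*\Gamma)}$. Multiplication by $\chi\in L^\infty$ satisfies $j^{1/2}\mu_j\le C\|\chi\|_{L^4}$.

**(F4)** [12, Ch. IV–V; 13, §XI.9]. For trace-class $F$, both $|\det(1+F)|$ and $\|\det(1+F)(1+F)^{-1}\|$ are at most $\prod_j(1+\mu_j(F))$. For $F$ in the Schatten class $\mathfrak S_3$, the same two quantities formed with $\det_3$ are at most $\exp(C+C\|F\|_{\mathfrak S_3}^3)$.

**(F5)** (Ahlfors–Heins [14]). Let $u\ge0$ be subharmonic in the upper half-plane and vanish continuously on ℝ. Suppose
$$\liminf_{r\to\infty}r^{-1}\int_0^\pi u(re^{i\theta})\sin\theta\,d\theta<\infty .$$
Then either $u\equiv0$, or there is $a>0$ such that $u(re^{i\theta})/r\to a\sin\theta$ for almost every θ.

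## 2. Proofs of Theorem 1 and Proposition 3

Let Π be the orthogonal projection in $L^2(\mathbb R^3)^3$ for which $\mathcal D^*\mathcal D=-\Delta\Pi$. For $\operatorname{Re}s>0$, the operator $A(s)$ is the compression to Ω of the Fourier multiplier
$$1-\Pi+\frac{s^2\,\Pi}{|\xi|^2+s^2}.\tag{3}$$
In particular $A_0$ is the compression of $1-\Pi$, so $0\le A_0\le1$.

**Lemma 4.** We have $A(s)=A_0+s^2E(s)$, where $E$ is entire with Hilbert–Schmidt values. For $b\ge0$,
$$\|E(s)\|\le\tfrac14\delta^2e^{b\delta}\qquad(\operatorname{Re}s\ge-b).$$
Moreover $T(s)^*=T(\bar s)$, and $T(s)$ is symmetric for the bilinear form $[p,p']=\int p\cdot p'$.

*Proof.* Let $r=|x|$, $h=G_s-G_0$ and $\phi=\int_0^1\theta e^{-\theta sr}d\theta$. Then $h'=s^2\phi/(4\pi)$ and $\Delta h=s^2G_s$.

The kernel of $A(s)-A_0$ is $\nabla^2h$ for div, and $(\Delta h)I-\nabla^2h$ for curl. It equals $s^2/(4\pi r)$ times a symmetric matrix whose radial and tangential eigenvalues are
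$$e^{-sr}-2\phi,\ \ \phi\quad(\operatorname{div}),\qquad\qquad 2\phi,\ \ e^{-sr}-\phi\quad(\operatorname{curl}).$$
For $r\le\delta$ these have modulus at most $2e^{b\delta}$. Rearrangement and the isodiametric inequality give
$$\int_\Omega\frac{dy}{4\pi|x-y|}\le\frac{\delta^2}8 .$$
Schur's test proves the bound. The other assertions are read off from the kernel. ∎

**Proof of Theorem 1(a).** Since $e^{\sigma\delta}=\delta^{-2}$, Lemma 4 gives $\|E(s)\|\le1/4$. Also $\gamma/\rho+1/\rho^2=1/2$. Hence
$$T(s)=s^2\big(1+\gamma/s+A_0/s^2+E(s)\big)$$
is inverted by a Neumann series with ratio at most 3/4. ∎

This bound also gives existence and uniqueness for (1), by Laplace inversion.

**Proof of Theorem 1(b).** The field $v$ is the retarded potential of $\mathcal Dp$, so it vanishes for $t\le d(x)$. For $\operatorname{Re}s\le0$, the Cauchy–Schwarz inequality gives
$$\|e^{st}O_x(s)\|\le\frac{m(x)}{4\pi}\max(1,|s|)\,e^{(t-d_+(x))\operatorname{Re}s}.\tag{4}$$

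Move the inversion line from $\operatorname{Re}s=\rho+1$ to $\operatorname{Re}s=-\sigma$. The integrand is $O(|s|^{-2})$ in this strip, and by (a) it is holomorphic there outside $\{|s|<\rho\}$. Thus
$$v-\mathcal V=\frac1{2\pi i}\int_{\operatorname{Re}s=-\sigma}e^{st}O_x(s)T(s)^{-1}\hat g(s)\,ds .$$
On this line $\|\hat g(s)\|\le|s|^{-n}e^{\sigma t_1}\|\partial_t^ng\|_1$. The integrand is therefore at most
$$\pi^{-1}m(x)\|\partial_t^ng\|_1\,|s|^{-n-1}e^{-\sigma(t-t_+)} .$$
Finally, $\int|s|^{-n-1}|ds|\le\pi\sigma^{-n}$. ∎

**Proof of Theorem 1(c).** Put $s=-k/\delta$ with $k=c\log(1/\delta)$, $c>0$, and put $\nu=(1+1/q)^{1/2}$. Take $u=\sinh(\nu sr)/r$ for $r<\delta/2$, and the matching multiple of $e^{-sr}/r$ outside. Continuity of $\varepsilon^{-1}\partial_ru$ is equivalent to
$$\frac2{e^{\nu k}-1}=(\nu-1)\Big(1-\frac{2(\nu+1)}{\nu k}\Big).$$
As δ→0 the left side is $\delta^{c+o(1)}$. The right side is $\delta^{2+o(1)}$, because $\nu-1\sim\delta^2/(2k^2)$. By the intermediate value theorem there is a root with $c=2+o(1)$.

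At this root, $p=(1-\varepsilon^{-1})\mathcal D^*u$ is nonzero and $(s^2-\Delta)u=\mathcal Dp$. The difference $u-G_s*\mathcal Dp$ is a radial solution of the free equation in ℝ³, so it is a multiple of $\sinh(sr)/r$. Outside the ball it is also a multiple of $e^{-sr}/r$. Hence it vanishes, and $T(s)p=0$. By Lemma 6 below, $s$ is a pole of $T^{-1}$. ∎

**Proof of Proposition 3.** Let $T_0=q+A_0$ and
$$M=\sup_{\operatorname{Re}s\ge-\beta,\ s\ne0}(1+|s|)\,\|sT_0(s)^{-1}\| .$$
This number is independent of δ, because $A_0$ is scale invariant. It is finite for β=0, since $|s+\gamma+a/s|\ge\gamma$ when $a\ge0$ and $\operatorname{Re}s\ge0$.

If ∂B is smooth, (F1) and (F2) show that the spectrum of $A_0$ lies in $\{0\}\cup[a_*,1]$ for some $a_*>0$. The roots of $q+a$ with $a\in[a_*,1]$ form a compact subset of $\{\operatorname{Re}s<0\}$, and $s/q=1/(s+\gamma)$. So $M<\infty$ for some β>0.

For small δ and $\operatorname{Re}s\ge-\beta$, Lemma 4 now gives
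$$T^{-1}-T_0^{-1}=-(1+s^2T_0^{-1}E)^{-1}(sT_0^{-1})E(sT_0^{-1})=O\big(\delta^2(1+|s|)^{-2}\big).$$
Invert the Laplace transform on $\operatorname{Re}s=-\beta$. The claim follows from (4) and the bound $(1+|s|)\|\hat g\|\le e^{\beta t_1}(\|g\|_1+\|\partial_tg\|_1)$. ∎

## 3. The accumulation points

From now on Γ is smooth and $0<\gamma<\sqrt2$. We take $\delta_0<1$ so small that σ>ρ for $\delta<\delta_0$, and decrease it when needed. After rescaling to $B$,
$$T(s)=q+A_0+\delta^2s^2E_B(\delta s)\quad\text{on }\mathcal H ,$$
where $E_B$ is the function of Lemma 4 for the set $B$. This formula also makes sense for complex δ.

By (3), $E_B(0)$ is the compression of $\Pi|\xi|^{-2}$. Put $S=E_B(0)^{1/2}$. With $\mathcal F$ the unitary spatial Fourier transform,
$$\|Sp\|^2=\int|\xi|^{-2}|\Pi\mathcal Fp|^2d\xi .$$
In particular, $Sp=0$ implies $A_0p=p$.

**Lemma 5.** We have $E_B(k)=S(1+Q(k))S$, where $Q$ is an entire operator function and $Q(0)=0$.

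*Proof.* Write
$$G_k=\frac1{4\pi}\Big(\frac1r-k+\frac{k^2r}2\Big)+k^3h_k,\qquad h_k=\sum_{n\ge3}\frac{(-1)^nk^{n-3}r^{n-1}}{4\pi\, n!}.$$
The operator $\mathcal D$ annihilates the constant term, so $(E_B(k)-E_B(0))p=-k\mathcal D^*(h_k*\mathcal Dp)$ on $B$.

We may multiply $h_k$ by a smooth cut-off equal to 1 on $\{r\le2\}$. It then belongs to $W^{4,1}(\mathbb R^3)$, so its Fourier transform is $O(|\xi|^{-4})$, locally uniformly in $k$. Therefore
$$|\langle(E_B(k)-E_B(0))p,p'\rangle|\le C|k|\,\|Sp\|\,\|Sp'\| .$$
This defines $Q(k)$ on $\overline{\operatorname{ran}S}$, and we set $Q(k)=0$ on $\ker S$. The function $Q$ is locally bounded and weakly holomorphic on a dense set, hence entire. ∎

Let $s_\pm=-\gamma/2\pm i(1/2-\gamma^2/4)^{1/2}$ be the roots of $q=-1/2$, where ε=−1 in the particle. Put
$$\mathcal E=\{s_+,s_-,-\gamma\}.$$
Near $s_*\in\mathcal E$ we use the local coordinate $z=q(s_*)-q(s)$. Statements at $s_-$ follow from those at $s_+$ by complex conjugation.

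**Lemma 6.** Fix $\delta>0$ with σ>ρ. Then $T^{-1}$ is meromorphic in $\mathbb C\setminus\mathcal E$. Near each $s_*\in\mathcal E$ the following hold.

(i) There are radii $r_n\downarrow0$ such that $\|T^{-1}\|\le\exp(r_n^{-7/2})$ on $|z|=r_n$.

(ii) If $f$ is $\mathcal H$-valued and holomorphic in a punctured neighbourhood of $s_*$, and $Tf$ is bounded there, then $\log^+\|f\|=O(|z|^{-3})$.

*Proof.* Let $A_e=P_{V_1}+\frac12P_W$, where $P_{V_1}$ and $P_W$ are the orthogonal projections. By (F1), (F2) and Lemma 4, $T-q-A_e$ is entire with values in $\mathfrak S_3$. Since $T$ is invertible for large positive $s$, the analytic Fredholm theorem gives meromorphy wherever $q\notin\{0,-\frac12,-1\}$.

The space $V_1$ reduces $T$, and $T=q+1$ on it. On $V_1^\perp$ the Fredholm theorem also applies where $q=-1$. At $s=0$, the function $T_0^{-1}$ has a simple pole, so $T^{-1}=(1+s^2T_0^{-1}E)^{-1}T_0^{-1}$ is meromorphic there as well.

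Near $s_*$ put $D(z)=\det_3\big((q+A_e)^{-1}T\big)$, which is not identically zero. By (F4),
$$|D|+\|DT^{-1}\|\le\exp(C|z|^{-3}).\tag{5}$$
Divide $D$ by a Weierstrass product in $1/z$ with the same zeros, remove the winding number, and split the Laurent series of the logarithm. This gives $D=z^kh(z)e(1/z)$, where $k\in\mathbb Z$, $h$ is holomorphic and nonzero at 0, and $e$ is entire. By (5), $e$ has order at most 3. The minimum modulus theorem [15, §8.71] gives arbitrarily large circles $|\zeta|=r$ on which $|e(\zeta)|\ge\exp(-r^{13/4})$. This proves (i).

By Jensen's formula, the mean of $\log|D|$ over $|z|=r$ is at least $-C\log(1/r)$. With (5), the mean of $\log^+(1/|D|)$ is $O(r^{-3})$, and hence so is the mean of $\log^+\|f\|$. The sub-mean value inequality on the disc with centre $z$ and radius $|z|/2$ gives (ii). ∎

Define the double sector
$$\Sigma=\{z:|\arg z|<\pi/16\ \text{ or }\ |\arg(-z)|<\pi/16\}.$$

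**Near −γ.** Here $T=A_0-z+\delta^2S\,s^2(1+Q(\delta s))\,S$. For small δ and $z$, the numerical range of $s^2(1+Q(\delta s))$ lies in a small disc about γ² contained in $\{|\arg|\le\pi/32\}$. Since $A_0\ge0$, the numerical range of $T+z$ lies in this sector. Thus
$$\|T^{-1}\|\le C/|z|\qquad\text{for small }z\notin\Sigma .\tag{6}$$
If $T(-\gamma)p=0$, taking the real part of $\langle Tp,p\rangle$ gives $Sp=0$. Then $p=A_0p=T(-\gamma)p=0$.

**Near $s_+$.** Since γ>0, we have $s_+^2=\frac12e^{-i\alpha}$ with $0<\alpha<\pi$. Put
$$\kappa=\tfrac15\min(\alpha,\pi-\alpha),\qquad K=A_0-\tfrac12,\qquad w=\delta^2s_+^2,\qquad J^{-1}=(s/s_+)^2(1+Q(\delta s)).$$
Then $T=K-z+wSJ^{-1}S$. Choose $\delta_0$ and $r_0\le1/4$ so that
$$\|J^{\pm1}-1\|\le\tfrac12\sin\kappa<\tfrac14\qquad(\delta\in\mathbb C,\ |\delta|<\delta_0,\ |z|<r_0).\tag{7}$$
For real δ>0 it follows that
$$\operatorname{Im}\langle Tp,p\rangle\le-\operatorname{Im}z\,\|p\|^2-\tfrac12|w|\sin\kappa\,\|Sp\|^2 .$$
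Consequently
$$\|T^{-1}\|\le1/\operatorname{Im}z\qquad(\operatorname{Im}z>0).\tag{8}$$
If $T(s_+)p=0$, the same inequality gives $Sp=0$, so $p/2=T(s_+)p=0$. We have shown that
$$T(s_*)\text{ is injective for each }s_*\in\mathcal E.\tag{9}$$

For nonreal $z$, put $R_z=(K-z)^{-1}$ and $X(z)=SR_zS$. Whenever $J+wX$ is invertible, so is $T$, and
$$T^{-1}=R_z-wR_zS(J+wX)^{-1}SR_z.\tag{10}$$
The next two sections estimate this expression for $\operatorname{Im}z<0$.

## 4. Singular values without ellipticity

For a compact operator $Y$ put $\Phi(Y)=\sum_j\log^+\mu_j(Y)$. The inequality $\mu_{2j-1}(Y+Y')\le\mu_j(Y)+\mu_j(Y')$ gives
$$\Phi(Y+Y')\le2\Phi(2Y)+2\Phi(2Y').\tag{11}$$
The inequality $N^n/n!\le e^N$ gives, for $a,k>0$,
$$\mu_j(Y)\le aj^{-k}\ \text{ for all }j\quad\Longrightarrow\quad\Phi(Y)\le ka^{1/k}.\tag{12}$$

**Lemma 7.** There is a compact operator $H\ge0$ such that, for every $M\ge1$:

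(i) $\Phi(MX(z))\le C_M/|\operatorname{Im}z|$ for nonreal $z$ with $|z|<r_0$;

(ii) $\Phi\big(M(X(z)+H/z)\big)=o(1/|z|)$ as $z\to0$, uniformly in $|\operatorname{Im}z|\ge|z|\sin\kappa$.

*Proof.* **Step 1: reduction to the boundary.** By (F1) and (F2), the orthogonal projection onto $\mathrm nW$, taken in the inner product of (F2), commutes with $\mathcal K^*$. Composing it with $\mathrm n^{-1}$ gives a bounded map $\ell:H^{-1/2}\to W$ with
$$\ell\,\mathrm n=1\ \text{ on }W,\qquad K\ell=\pm\ell\mathcal K^* .$$

We have $S^2=S_1S_1^*$, where $S_1f=((-\Delta)^{-1/2}\Pi f)|_B$ maps $L^2(\mathbb R^3)^3$ boundedly into $H^1(B)^3$. By polar decomposition, $S$ maps $\mathcal H$ boundedly into $H^1(B)^3$. The projection $P_W$ preserves $H^1(B)^3$, by $H^2$ regularity for the Dirichlet and Neumann problems. Therefore
$$U:=P_WS=\ell b,\qquad\text{where }b=\mathrm nP_WS:\mathcal H\to H^{1/2}(\Gamma)\text{ is bounded}.$$
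By (F3), $\mu_j(U)\le Cj^{-1/2}$.

Now $X=S(1-P_W)R_zS+U^*R_zU$. The first term has singular values at most $4\|S\|\mu_j(S)$, so it contributes $O(1)$ to Φ. The second has singular values at most $C/(j|\operatorname{Im}z|)$. Then (11) and (12) prove (i).

**Step 2: the flat part.** Let $F\subset\Gamma$ be the closed set on which II vanishes to infinite order. Put
$$Z=\ell\,1_F\,b,\qquad H=Z^*Z .$$
By (F3), $\mu_j(Z)\le Cj^{-1/2}$.

For $y\in F$, write Γ near $y$ as a graph $(x',\varphi(x'))$ over the tangent plane at $y$. Then φ vanishes to infinite order at 0, with Taylor estimates uniform in $y\in F$. Up to sign, the kernel of $\mathcal K^*$ at $(x,y)$ is
$$\frac{\varphi-x'\cdot\nabla\varphi}{4\pi(1+|\nabla\varphi|^2)^{1/2}(|x'|^2+\varphi^2)^{3/2}} .$$
This is smooth in $x$, with all derivatives bounded uniformly in $y\in F$. Hence $\mathcal K^*1_F$ maps $L^2(\Gamma)$ boundedly into every $C^k(\Gamma)$, and
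$$\mu_j(KZ)=O(j^{-k})\quad\text{for every }k.\tag{13}$$

**Step 3: the rest of the surface.** At a point of $\{\mathrm{II}=0\}\setminus F$, some derivative (possibly of order zero) of a component of II vanishes and has nonzero gradient. This set therefore lies in countably many smooth curves and has area zero. Where $\mathrm{II}\ne0$, the symbol $\mathsf k$ vanishes in at most four directions. So $\mathsf k\ne0$ almost everywhere on the part of $S^*\Gamma$ over $\Gamma\setminus F$.

Given η>0, choose $\chi\in C_c^\infty(\Gamma\setminus F)$ with $\|1_{\Gamma\setminus F}-\chi\|_{L^4}\le\eta$. Then choose a smooth $a$ on $S^*\Gamma$, supported in $\{\mathsf k\ne0\}$, with $\|\chi-a\|_{L^2}\le\eta$. Let $\mathcal B$ be a classical operator of order 1 with principal symbol $a/\mathsf k$. Apply (F3) to the last two terms of
$$1_{\Gamma\setminus F}=\mathcal K^*\mathcal B+(\chi-\mathcal K^*\mathcal B)+(1_{\Gamma\setminus F}-\chi).$$
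After composing with ℓ and $b$, we obtain
$$U-Z=KL_\eta+N_\eta,\qquad\limsup_j j^{1/2}\mu_j(N_\eta)\le C\eta,\tag{14}$$
where $L_\eta$ is bounded and $C$ is independent of η.

**Step 4: conclusion.** Since $R_z+z^{-1}=z^{-1}R_zK$,
$$X+H/z=S(1-P_W)R_zS+U^*R_z(U-Z)+(U-Z)^*R_zZ+z^{-1}Z^*R_zKZ .$$
In the region considered, $\|R_z\|\le C/|z|$ and $\|R_zK\|\le C$. We estimate $\Phi(M\,\cdot)$ term by term, for arbitrary $M$.

The first term gives $O(1)$. The last gives $O(|z|^{-1/2})$, by (13) with $k=4$ and (12).

Insert (14) into the two middle terms. The pieces containing $L_\eta$ have singular values at most $C_\eta j^{-1/2}$, and give $O_\eta(1)$. The pieces containing $N_\eta$ have norm $O_\eta(1/|z|)$, and their singular values are at most $C\eta/(j|z|)$ for $j\ge j_\eta$. They give at most $CM\eta/|z|+O_\eta(\log(1/|z|))$.

By (11), $\limsup_{z\to0}|z|\,\Phi(M(X+H/z))\le C_M\eta$. Since η is arbitrary, (ii) follows. ∎

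**Lemma 8.** If Γ has positive Gaussian curvature, then (6) also holds at $s_\pm$, for every small δ>0. The constant and the neighbourhood may depend on δ.

*Proof.* Now $\mathcal K^*$ is elliptic. By this and its self-adjointness, its kernel is finite-dimensional and
$$H^{1/2}=\mathcal K^*H^{-1/2}\oplus\ker\mathcal K^* .$$
Use $U=\ell b$ and the invertibility of $K$ on $W^\perp$. We obtain $S=KL+Z_0$, where $L$ is bounded, $Z_0$ has finite rank and $KZ_0=0$. With $H_0=Z_0^*Z_0$,
$$X=-H_0/z+X',\qquad X'=L^*KR_zKL .$$
For $z\notin\Sigma$, $\|X'\|$ is bounded independently of δ. Decrease $\delta_0$ so that $\|wX'\|\le1/4$ there.

Fix δ. Since $H_0\ge0$ has finite rank, $\|(1-wH_0/z)^{-1}\|\le1$ for small $z$. By (7), $Y=(J+wX)^{-1}$ then exists for small $z\notin\Sigma$, and $\|Y\|\le2$. Hence
$$(wH_0/z)Y=(J+wX')Y-1$$
is bounded. The finite-rank operators $Z_0$ and $H_0$ have the same kernel, so $Z_0Y/z$ is bounded too. Thus $R_zSY=R_zKLY-Z_0Y/z$ is bounded, and (10) gives (6). ∎

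## 5. Averaging over the size

Call $\mathfrak m$ a *Frostman measure* if it is a probability measure with compact support in $(0,\delta_0)$ and $\mathfrak m([x-r,x+r])\le Cr^a$ for some $a>0$ and all $x,r$. Its logarithmic potential is locally bounded. By Frostman's lemma [18, Theorem 8.8], a Borel subset of $(0,\delta_0)$ that is null for every such measure has Hausdorff dimension zero.

**Lemma 9.** Let $\mathcal O\subset\mathbb C$ be a bounded open disc or sector containing the support of a Frostman measure $\mathfrak m$, and let $\delta_*\in\mathcal O$. Let $L(\delta)$ be a holomorphic operator function and $w(\delta)$ a holomorphic scalar function on $\mathcal O$. Let $X$ be a fixed compact operator and $M\ge1$. Suppose that
$$|w|\le1\ \text{ and }\ \|L^{-1}\|\le M\ \text{ on }\mathcal O,\qquad\|(L+wX)^{-1}\|\le M\ \text{ at }\delta_* .$$
Then
$$\int\log^+\|(L+wX)^{-1}\|\,d\mathfrak m\le\log(2M)+C\,\Phi(4MX),$$
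where $C$ depends only on $\mathcal O$, $\delta_*$ and $\mathfrak m$. The norm is read as ∞ where the inverse does not exist.

*Proof.* Write $X=X_0+X_1$, where $X_1$ keeps the singular values greater than $1/(2M)$. Then $L_1=L+wX_0$ satisfies $\|L_1^{-1}\|\le2M$. Put
$$D(\delta)=\det(1+wL_1^{-1}X_1),\qquad\Psi=\sum_j\log\big(1+2M\mu_j(X_1)\big)\le\Phi(4MX).$$
By (F4), $u=\Psi-\log|D|$ is nonnegative and superharmonic, and
$$\log^+\|(L+wX)^{-1}\|\le\log(2M)+u .$$
At $\delta_*$ we have
$$(1+wL_1^{-1}X_1)^{-1}=1-w(L+wX)^{-1}X_1 .$$
So $|1/D(\delta_*)|\le e^\Psi$, which gives $u(\delta_*)\le2\Psi$.

It remains to show that $\int u\,d\mathfrak m\le Cu(\delta_*)$ for every nonnegative superharmonic $u$ on $\mathcal O$. By the Riesz decomposition, it suffices to treat nonnegative harmonic functions and the Green functions $\mathcal G(\cdot,\zeta)$, uniformly in ζ.

Fix a connected open set $\mathcal O'\Subset\mathcal O$ containing $\delta_*$ and the support of $\mathfrak m$. Harnack's inequality on $\mathcal O'$ handles harmonic functions and poles $\zeta\notin\mathcal O'$. For $\zeta\in\mathcal O'$, we have $\int\mathcal G(\cdot,\zeta)\,d\mathfrak m\le C$ and $\mathcal G(\delta_*,\zeta)\ge c>0$. ∎

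Let $I=[-\pi+\kappa,-\pi+2\kappa]$. In the coordinate $z$ at $s_+$, put $\Lambda_\delta(z)=\log^+\|T^{-1}\|$. For large $n$ define
$$a_n(\delta)=2^{-n}\int_{-\pi}^0\Lambda_\delta(2^{-n}e^{i\theta})\,|\sin\theta|\,d\theta,\qquad b_n(\delta)=2^{-n}\int_I\Lambda_\delta(2^{-n}e^{i\theta})\,d\theta .$$

**Proposition 10.** For all $\delta\in(0,\delta_0)$ outside a set $\mathcal N$ of Hausdorff dimension zero,
$$\liminf_n a_n(\delta)<\infty\qquad\text{and}\qquad\liminf_n b_n(\delta)=0.\tag{15}$$

*Proof.* Fix a Frostman measure $\mathfrak m$ and a point $z$ with $\operatorname{Im}z<0$ and $|z|<r_0$. By (10),
$$\Lambda_\delta(z)\le C+2\log(1/|\operatorname{Im}z|)+\log^+\|(J+wX)^{-1}\| .$$

First apply Lemma 9 with $\mathcal O=\{|\delta|<\delta_0\}$, $\delta_*=0$, $L=J$ and $M=2$. Together with Lemma 7(i), this gives
$$\int\Lambda_\delta(z)\,d\mathfrak m\le C/|\operatorname{Im}z| .$$
Hence $\int a_n\,d\mathfrak m\le C$.

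Next let $\arg z\in I$. Take
$$\mathcal O=\{0<|\delta|<\delta_0,\ -\kappa/2<\arg\delta<\alpha/2+\kappa\},\qquad\delta_*=\tfrac12\delta_0e^{i(\alpha+\kappa)/2}.$$
Write $J+wX=L+w(X+H/z)$, with $L=J-wH/z$.

On $\mathcal O$ we have $-\alpha-\kappa<\arg w<2\kappa$, so $2\kappa<\arg(w/z)<\pi+\kappa$. Since $H\ge0$, the spectral theorem gives $\|(1-wH/z)^{-1}\|\le1/\sin\kappa$. By (7), $\|L^{-1}\|\le2/\sin\kappa$.

At $\delta_*$ we have $\arg w=\kappa$. Also $\operatorname{Im}\langle Xp,p\rangle=\operatorname{Im}z\,\|R_zSp\|^2\le0$. By (7),
$$\operatorname{Im}\langle e^{-i\kappa}(J+wX)p,p\rangle\le-\tfrac12\sin\kappa\,\|p\|^2 .$$
Thus $\|(J+wX)^{-1}\|\le2/\sin\kappa$ at $\delta_*$.

Lemma 9, with $M=2/\sin\kappa$ and the compact operator $X+H/z$, now applies. With Lemma 7(ii) it gives $\int\Lambda_\delta(z)\,d\mathfrak m=o(1/|z|)$, uniformly for $\arg z\in I$. Hence $\int b_n\,d\mathfrak m\to0$.

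Let $\mathcal N$ be the Borel set on which (15) fails. It does not depend on $\mathfrak m$, and Fatou's lemma gives $\mathfrak m(\mathcal N)=0$. So $\mathcal N$ has dimension zero. ∎

**Proposition 11 (removable singularities).** Let $\delta\in(0,\delta_0)\setminus\mathcal N$ and $s_*\in\mathcal E$. Suppose that $f$ is holomorphic in a punctured neighbourhood of $s_*$ and that $Tf$ is bounded there. Then $f$ is holomorphic at $s_*$.

*Proof.* It suffices to show that $f$ has at most a pole. The leading coefficient of a pole would lie in $\ker T(s_*)$, which is trivial by (9). By Lemma 6, $\log^+\|f\|=O(|z|^{-3})$.

At $s_*=-\gamma$, the function $zf$ is bounded outside Σ by (6). Each component of Σ has opening π/8, and 3<8. The Phragmén–Lindelöf theorem shows that $zf$ is bounded in Σ too.

Now let $s_*=s_+$. By (8), $\|f\|\le C/\operatorname{Im}z$ for $\operatorname{Im}z>0$. For small $z\ne0$ with $\operatorname{Im}z\ge0$, put $r=|z|/4$. Apply the three-circles theorem with centre $z+ir$ and radii $r(1-|z|^3)$, $r$ and $2r$. On the inner circle $\|f\|\le C|z|^{-4}$. On the outer circle $\log\|f\|\le C|z|^{-3}$, and this circle has interpolation weight $O(|z|^3)$. The middle circle passes through $z$, so
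$$\|f(z)\|\le C|z|^{-4}\qquad(\operatorname{Im}z\ge0).$$

Let $h(\zeta)$ be the principal part of $z^4f(z)$, regarded as an entire function of $\zeta=1/z$. It differs from $z^4f$ by a function bounded near $z=0$. Hence $\|h\|\le C_0$ on $\{\operatorname{Im}\zeta\le0\}$ for some $C_0>0$.

In the upper half-plane put $u=\log^+(\|h\|/C_0)$. For large ζ we have $u(\zeta)\le C+\Lambda_\delta(1/\zeta)$. The first condition in (15) allows us to apply (F5). If $u\not\equiv0$, then (F5) and Fatou's lemma give
$$\liminf_n b_n\ge a\int_I|\sin\theta|\,d\theta>0,$$
contradicting the second condition in (15). Thus $u\equiv0$, and $h$ is bounded, hence constant. So $f$ has at most a pole. ∎

## 6. Proof of Theorem 2

Surround each $s_*\in\mathcal E$ by a small closed disc, in the coordinate $s$ or $z$ as convenient. Choose the discs disjoint, contained in $\{|s|<\rho,\ \operatorname{Re}s<-\beta\}$, and without resonances on their boundaries.

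By Lemma 6, only finitely many resonances in $\{|s|<\rho\}$ lie outside these discs, and their contributions to (2) are modes. It remains to treat, for each disc $\mathbb D$,
$$\mathcal I=\frac1{2\pi i}\oint_{\partial\mathbb D}\mathcal M(s)T(s)^{-1}\hat g(s)\,ds .$$
By (4),
$$\|\mathcal M(s)p\|_\beta\le C\|p\|\qquad(s\in\mathbb D).\tag{16}$$

**Proof of (a).** Let $\mathcal L\subset L^2(\partial\mathbb D;\mathcal H)$ be the span of two families:

- the $\mathcal H$-valued polynomials in $s$;
- the principal parts of $T^{-1}h$ at the resonances in $\mathbb D\setminus\{s_*\}$, where $h$ is such a polynomial.

We claim that $T^{-1}\hat g$ lies in the closure of $\mathcal L$. Suppose that $\phi\in L^2(\partial\mathbb D;\mathcal H)$ satisfies $\oint[\phi,\psi]\,ds=0$ for all $\psi\in\mathcal L$. Testing against polynomials shows that φ belongs to the Hardy space of $\mathbb D$. Testing against principal parts, and using the symmetry of $T$, gives
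$$0=\operatorname{Res}_{s_j}[\phi,T^{-1}h]=\operatorname{Res}_{s_j}[T^{-1}\phi,h]$$
for every polynomial $h$. Thus $T^{-1}\phi$ is holomorphic at each $s_j$. By Proposition 11 it is also holomorphic at $s_*$, so it belongs to the Hardy space. Cauchy's theorem gives
$$\oint[\phi,T^{-1}\hat g]\,ds=\oint[T^{-1}\phi,\hat g]\,ds=0 .$$
The Hahn–Banach theorem proves the claim.

For $\psi\in\mathcal L$, the integral $(2\pi i)^{-1}\oint\mathcal M\psi\,ds$ is a finite sum of modes. By (16), its distance from $\mathcal I$ in $\|\cdot\|_\beta$ is at most $C\|T^{-1}\hat g-\psi\|_{L^2}$. This can be made arbitrarily small. ∎

**Proof of (b).** By Lemma 8, for every small δ the bound (6) holds at all three points. Take $\mathbb D=\{|z|\le r_*\}$ so small that (6) holds in $\mathbb D\setminus\Sigma$. All resonances in $\mathbb D\setminus\{s_*\}$ then lie in Σ.

The operator $T(s_*)$ is injective and symmetric for $[\cdot,\cdot]$, so it has dense range. For $p\in\mathcal H$ and $z\notin\Sigma$,
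$$zT^{-1}T(s_*)p=zp+zT^{-1}(T(s_*)-T)p=O(|z|).$$
Since $zT^{-1}$ is bounded there, it tends strongly to zero. Put $Y(z)=\mathcal MT^{-1}\hat g\,ds/dz$. By (16),
$$\|Y(z)\|_\beta=o(1/|z|)\qquad(z\to0,\ z\notin\Sigma).\tag{17}$$

Near $s_*$ we have $\Theta_\tau=\exp(-\tau z^{-4}\psi(z))$, with ψ holomorphic and $\psi(0)>0$. After shrinking $\mathbb D$,
$$|\Theta_\tau|\le e^{-c\tau|z|^{-4}},\qquad|1-\Theta_\tau|\le C\tau|z|^{-4}\qquad\text{on }\overline\Sigma\cap\mathbb D.\tag{18}$$
Apply the residue theorem to $\Theta_\tau Y$ on $\Sigma\cap\{r_n<|z|<r_*\}$, with the radii of Lemma 6(i). By that lemma and (18), the integrals over the inner arcs tend to zero. So the grouped residue series converges in $\|\cdot\|_\beta$ to
$$\mathcal I_\tau=\frac1{2\pi i}\oint_{\partial(\Sigma\cap\mathbb D)}\Theta_\tau Y\,dz .$$

Put $\epsilon=\tau^{1/4}$. By Cauchy's theorem, $\mathcal I$ is the integral of $Y/(2\pi i)$ over the boundary of $(\Sigma\cap\mathbb D)\cup\{|z|<\epsilon\}$. We compare the two contours piece by piece, using (17) and (18).

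- The outer arcs contribute $O(\tau)$ to $\mathcal I_\tau-\mathcal I$.
- The arcs $|z|=\epsilon$ outside Σ contribute $o(1)$.
- Each ray contributes at most
$$\int_0^\epsilon e^{-c(\epsilon/r)^4}\|Y\|_\beta\,dr+C\int_\epsilon^{r_*}(\epsilon/r)^4\|Y\|_\beta\,dr .$$
After the substitution $r=\epsilon r'$, this tends to zero by (17) and dominated convergence.

Thus $\|\mathcal I_\tau-\mathcal I\|_\beta\to0$. Each residue of $\Theta_\tau Y$ is a mode, so the conclusion of (a) holds for every small δ. Finally, $\Theta_\tau\to1$ uniformly near each of the finitely many resonances outside the three discs. This gives the summation formula. ∎
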